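\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pur}{{\rm pur}}
\newcommand{\est}{{\rm est}}
\numberwithin{equation}{section}

\title{A Baik--Ben Arous--P\'ech\'e transition for purifying and estimating
the principal eigenvector of a quantum state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ copies of a density matrix, we compute the best fidelity with which
its principal eigenvector can be prepared by a quantum channel, and the best
fidelity with which it can be estimated by a measurement. The error term is
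uniform in the dimension and depends on the spectrum through a single gap
parameter. As this parameter tends to zero, both fidelities vanish up to the
same critical number of copies and are explicit rational functions of $n$
beyond it. This gives the sample complexity of both tasks with the sharp
constant.
\end{abstract}

\section{Introduction}

How well can a vector be recovered from $n$ noisy quantum copies of it?
Without noise the answer is classical: the best measurement on $n$ copies of a
pure state of $\C^d$ returns an estimate of mean fidelity $(n+1)/(n+d)$
\cite{MP,Hay,BM}. With noise, one receives copies of a density matrix $\rho$
with eigenvalues $p_1>p_2\geq\dots\geq p_d$, and the target is its principal
eigenvector. One may ask for a classical description of this vector, which we
call \emph{estimation} (it is also known as eigenstate tomography, or rank one
quantum principal component analysis). One may also ask only for a quantum
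system in that state, which we call \emph{purification} (or quantum purity
amplification). For qubits, both problems were solved by J.~I. Cirac, A. Ekert
and C. Macchiavello \cite{CEM}; see also \cite{KW}.

In higher dimension, M. Keyl \cite{Keyl} introduced a measurement based on
highest weight vectors, and R. O'Donnell and J. Wright \cite{OW1,OW2} used it
to bound the error of principal component analysis. Sharp results have been
obtained when $\rho$ is fixed and $n\to\infty$. Set
\begin{equation}\label{ncm}
n_c=\sum_{j=2}^d\frac{p_j}{(p_1-p_j)^2},\qquad
m=\sum_{j=2}^d\frac1{p_1-p_j}.
\end{equation}
Z. Li, H. Fu, T. Isogawa, C. Silva and I. Chuang \cite{LFISC} gave a
purification protocol with infidelity $n_c/n+o(1/n)$. For simple spectra,
Z. Li, E. Theil, A. Harrow and I. Chuang \cite{LTHC1,LTHC2} proved that this is
optimal and that the optimal infidelity of estimation is $(n_c+m)/n+o(1/n)$.
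As they point out, these remainders depend on the dimension and on the
spectrum.

The bounds available at finite $n$ are less precise. Write $\Delta=p_1-p_2$.
T. Scharnhorst, J. Spilecki and J. Wright \cite{SSW} bounded the infidelity of
purification by a constant times $(1-p_1)/(n\Delta^2)$, and asked whether the
finer quantity $n_c/n$ has a nonasymptotic counterpart. The bound of
\cite{LTHC1} has leading term $(n\Delta)^{-1}\sum_{j\geq2}p_j/(p_1-p_j)$ and
requires $n$ to be at least of order $\Delta^{-2}\log(2/\Delta)$. Improving
these bounds is among the open problems of \cite{LTHC1,LTHC2}. For a general
spectrum in high dimension, none of these results gives the optimal fidelity
when it is not close to one, or the point at which recovery becomes possible.

For classical data, this regime is governed by the phase transition of J. Baik,
G. Ben Arous and S. P\'ech\'e \cite{BBP}. The top eigenvector of a spiked
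random matrix is asymptotically orthogonal to the spike below a threshold, and
has an explicit overlap with it above the threshold \cite{Paul,BGN,Cap}. A
related transition occurs for longest increasing subsequences \cite{BR}.

We prove that the optimal fidelities of the two quantum problems, over all
channels and over all collective measurements respectively, are
$$
\frac{(n-n_c)_+}{n}+o(1)\qquad\mbox{and}\qquad\frac{(n-n_c)_+}{n+m}+o(1)
$$
as soon as $n\Delta^2/p_1\to\infty$, with no other condition on the dimension
or on the spectrum. Thus $n_c$, known so far as a coefficient in an expansion
at $n=\infty$, is a sharp threshold. Our estimate also controls the relative
error on the infidelity, so it contains the two expansions quoted above.

The proof has two parts. First, the possible outputs of an optimal protocol are
indexed by the rows of a random Young diagram, and a commutation identity shows
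that only the first row is useful once it is well separated from the second.
Second, the contribution of the first row is expressed exactly through the exit
time of a longest increasing subsequence of a random word. In the stationary
version of this last passage problem, the exit time has mean $n_c$.

Section 2 defines the two tasks. Section 3 collects known facts on Schur--Weyl
duality and random words. The results are stated in Section 4, in a form common
to both tasks, and proved in Sections 5 and 6. The two computations which
depend on the task are done in Section 7, and standard tools are recalled in
an Appendix.

\section{Models and Notations}

Let $d\geq2$ and let $p=(p_1,\dots,p_d)$ be a probability vector such that
$p_1>p_2\geq\dots\geq p_d\geq0$. For $U$ in the unitary group $U(d)$, set
$\rho_U=U{\rm diag}(p)U^*$ and $v_U=Ue_1$, where $e_1,\dots,e_d$ is the
canonical basis. Let $dU$ be the Haar probability measure.

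\begin{itemize}
\item {\bf Purification.} We set
$$F_n^\pur=\sup_\Phi\int v_U^*\,\Phi(\rho_U^{\otimes n})\,v_U\,dU,$$
where $\Phi$ runs over the channels (completely positive trace preserving maps)
from the operators on $(\C^d)^{\otimes n}$ to those on $\C^d$.
\item {\bf Estimation.} We set
$$F_n^\est=\sup_{\mathsf M}\iint|x^*v_U|^2\,
\Tr\big(\rho_U^{\otimes n}\mathsf M(dx)\big)\,dU,$$
where $\mathsf M$ runs over the positive operator valued measures on
$(\C^d)^{\otimes n}$ with outcomes $x$ in the unit sphere of $\C^d$.
\end{itemize}
Here $\Phi$ and $\mathsf M$ may depend on $p$. {\bf A statement without
superscript is meant for each of the two tasks.} Since copies can be discarded,
$F_n$ is nondecreasing in $n$. We also use the following notations.
\begin{itemize}
\item[-] $\Delta_j=p_1-p_j$, $\Delta=\Delta_2$ and $p'=(p_2,\dots,p_d)$. The
numbers $n_c$ and $m$ are defined by (\ref{ncm}).
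\item[-] For a nonincreasing $\lambda\in\mathbb Z^d$, $(\pi_\lambda,V_\lambda)$
is the irreducible representation of $GL_d(\C)$ with highest weight $\lambda$.
We put $|\lambda|=\sum_i\lambda_i$ and $\ell_i=\lambda_i+d-i$.
\item[-] $E_{jk}$ is the action on $V_\lambda$ of the element $e_je_k^*$ of the
Lie algebra.
\item[-] For a partition $\lambda$, $s_\lambda$ is the Schur polynomial and
$f^\lambda$ is the number of standard tableaux. We write $\mu\prec\lambda$ if
$\lambda_1\geq\mu_1\geq\lambda_2\geq\dots\geq\mu_{d-1}\geq\lambda_d$.
\item[-] $C$, $c$ and the constants implied by $O(\cdot)$ are positive and
absolute.
\end{itemize}
For fixed $n$ and $d$, all the quantities in Theorem \ref{main} below are
continuous in $p$. In the proofs we may therefore assume that $p_d>0$.

\section{Schur--Weyl duality and random words}

We refer to \cite{GW,Ful} for the general facts of this section. Their use for
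purification follows \cite{LFISC,SSW}.

\subsection{Schur sampling}

By Schur--Weyl duality, $\rho_U^{\otimes n}$ is conjugate, by a fixed unitary,
to $\bigoplus_\lambda\pi_\lambda(\rho_U)\otimes I_{f^\lambda}$, where $\lambda$
runs over the partitions of $n$ with at most $d$ rows. Receiving
$\rho_U^{\otimes n}$ is thus equivalent to receiving a partition $\lambda$ with
probability $f^\lambda s_\lambda(p)$, together with the state
$\pi_\lambda(U)\sigma_\lambda\pi_\lambda(U)^*$, where
$$\sigma_\lambda=\pi_\lambda({\rm diag}(p))/s_\lambda(p).$$
Hence $F_n$ is the mean of the optimal fidelity $F(\lambda)$ attainable from
this last state.

Let $U(d)$ act on $V_\lambda\otimes\C^d$ by $\pi_\lambda(U)\otimes\overline U$.
This representation is the multiplicity free sum of the $V_{\lambda-e_i}$, over
the indices $i$ such that $\lambda-e_i$ is nonincreasing. Denote the
corresponding orthogonal projections by
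$\Pi^i=\sum_{j,k}\Pi^i_{jk}\otimes e_je_k^*$, and set
$D_i=\dim V_{\lambda-e_i}/\dim V_\lambda$. For the other indices, set $\Pi^i=0$
and $D_i=0$. Schur's lemma and the values of the quadratic Casimir element give
\begin{equation}\label{casimir}
\sum_j\Pi^i_{jj}=D_iI,\qquad
\Pi^i\Big(\sum_{j,k}E_{jk}\otimes e_je_k^*\Big)=\ell_i\,\Pi^i.
\end{equation}

The channels $\Phi$ from $V_\lambda$ to $\C^d$ correspond bijectively to the
operators $J\geq0$ on $V_\lambda\otimes\C^d$ whose partial trace over $\C^d$ is
$I$, through
\begin{equation}\label{choi}
v^*\Phi(\sigma)v=\Tr\big[J(\sigma\otimes\bar v\bar v^*)\big].
\end{equation}
We consider the two following protocols.
\begin{itemize}
\item {\bf Box removal} \cite{LFISC,SSW,LTHC1}, for purification. Apply the
channel given by $J=\Pi^1/D_1$. If $\lambda_1=\lambda_2$, output $I/d$.
\item {\bf Keyl's measurement} \cite{Keyl}, for estimation. Let $\xi$ be a unit
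highest weight vector of $V_\lambda$. Perform the measurement
$\dim V_\lambda\cdot\pi_\lambda(W)\xi\xi^*\pi_\lambda(W)^*\,dW$, with outcome
$W\in U(d)$, and output $x=We_1$.
\end{itemize}
These protocols do not use $p$. Their fidelity, denoted by $\widehat F_n$, is
the same for every $U$. We write $\widehat F(\lambda)$ for its value given
$\lambda$.

\subsection{Branching rule}

Under the subgroup $U(d-1)$ fixing $e_1$, we have
$V_\lambda=\bigoplus_{\mu\prec\lambda}V_\mu$. On $V_\mu$, the operator $E_{11}$
equals $|\lambda|-|\mu|$, and $\sigma_\lambda$ has trace
\begin{equation}\label{cond}
\P(\mu\mid\lambda)=s_\mu(p')\,p_1^{|\lambda|-|\mu|}/s_\lambda(p).
\end{equation}
Each $\Pi^i_{11}$ commutes with $U(d-1)$, so it is scalar on each $V_\mu$. For
$i=1$ the scalar is a classical squared Clebsch--Gordan coefficient.

\begin{proposition}[{\cite[Section 18.2.10]{VK}, see also \cite{SSW}}]\label{CG}
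On $V_\mu$, the operator $\Pi^1_{11}$ equals
$$q(\lambda,\mu)=\prod_{j=1}^{d-1}
\frac{\lambda_1-\mu_j+j-1}{\lambda_1-\lambda_{j+1}+j}.$$
\end{proposition}

\subsection{Random words}\label{words}

Let the letters $2,\dots,d$ arrive according to independent Poisson processes
on $[0,\infty)$ with rates $p_2,\dots,p_d$. Let the letter $1$ arrive according
to an independent Poisson process $N(\cdot)$ with rate $z>p_2$. We write $\P_z$
and $\E_z$, and we drop the index when $z=p_1$. {\bf The alphabet is ordered so
that $1$ is the largest letter.}

Let $\lambda=\lambda(t)$ be the shape of the Robinson--Schensted--Knuth
insertion tableau of the word read up to time $t$. Let $\mu=\mu(t)$ be the
shape left after deleting the letters $1$ from this tableau. Then
$|\lambda|-|\mu|=N(t)$. Since
$f^\lambda/|\lambda|!=\prod_{i<j}(\ell_i-\ell_j)/\prod_i\ell_i!$, we have, for
$\mu\prec\lambda$,
\begin{equation}\label{joint}
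\P_z(\lambda,\mu)=e^{-t(z+1-p_1)}\,
\frac{\prod_{i<j}(\ell_i-\ell_j)}{\prod_i\ell_i!}\,
s_\mu(tp')\,(tz)^{|\lambda|-|\mu|}.
\end{equation}
When $z=p_1$, the shape of the first $n$ letters has the law
$f^\lambda s_\lambda(p)$ of Schur sampling on $n$ copies. Likewise,
$\lambda(t)$ has the law of Schur sampling on a Poisson number of copies with
mean $t$, and the law of $\mu$ given $\lambda$ is (\ref{cond}).

Let $L(s)$ be the length of the longest weakly increasing subsequence made of
the letters $2,\dots,d$ which have arrived by time $s$. Define
$$Y(s)=L(s)-N(s),\qquad M_t=\max_{0\leq s\leq t}Y(s),\qquad
T_t=\min\{s:\ Y(s)=M_t\}.$$
By Schensted's theorem,
\begin{equation}\label{schensted}
\mu_1(t)=L(t),\qquad
\lambda_1(t)=\max_{s\leq t}\big(L(s)+N(t)-N(s)\big)=N(t)+M_t.
\end{equation}

\begin{remark}\label{insert}
By (\ref{schensted}), an extra letter $1$ inserted at a time $u\in(0,t)$
increases $\lambda_1(t)$ by one if $u>T_t$, and leaves it unchanged otherwise.
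\end{remark}

If $N_j$ counts the letters $j$, then
$L(s)\leq p_2s+2\sum_{j\geq2}\sup_{r\leq s}|N_j(r)-p_jr|$. Therefore
$Y(s)\to-\infty$ almost surely, and $M_t$ and $T_t$ increase to finite limits
$M$ and $T$. We call $T$ the \emph{exit time}.

\section{Main results}

We treat both tasks at once with the help of the following table, in which $t$
is a positive real number.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|}\hline
 &\mbox{purification}&\mbox{estimation}\\ \hline
F_n&F_n^\pur&F_n^\est\\ \hline
\widehat F_n&\mbox{box removal}&\mbox{Keyl's measurement}\\ \hline
\kappa&0&m\\ \hline
\tau(t)&(t-n_c)_+/t&(t-n_c)_+/(t+m)\\ \hline
\end{array}
$$
In both cases,
\begin{equation}\label{oneminus}
1-\tau(t)=\min\Big\{1,\frac{n_c+\kappa}{t+\kappa}\Big\}.
\end{equation}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every $d\geq2$, every spectrum
$p$ with $p_1>p_2$ and every $n\geq1$,
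$$|F_n-\tau(n)|\leq C\eta^{1/6}\big(1-\tau(n)\big)+C\eta^2,
\qquad\mbox{where}\quad\eta=\frac{p_1}{n(p_1-p_2)^2}.$$
The same bound holds for $\widehat F_n$.
\end{theorem}

In particular, along any sequence such that $\eta\to0$ and
$\limsup n/n_c\leq1$, the output of every protocol is asymptotically orthogonal
to the principal eigenvector, even if $p$ is known. The optimal worst case
fidelity over $U$ lies between $\widehat F_n$ and $F_n$, so it satisfies the
same bound.

\begin{corollary}\label{complexity}
Let $f\in(0,1)$ and $d_{\rm eff}=(n_c+\kappa)\Delta^2/p_1$. Consider a sequence
of triples $(d,p,f)$ along which $f$ and $d_{\rm eff}$ stay bounded away from
zero and $d_{\rm eff}/(1-f)\to\infty$. Then the least $n$ such that $F_n\geq f$
is asymptotically equivalent to
$$n_f=\frac{n_c+f\kappa}{1-f}.$$
\end{corollary}

For estimation, $d_{\rm eff}=\sum_{j\geq2}(\Delta/\Delta_j)^2\geq1$ is an
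effective dimension. The corollary thus covers both a fixed fidelity in large
effective dimension and a fidelity tending to one in arbitrary dimension.

\begin{remark}
The hypothesis that $\eta$ is small cannot be dropped. If $d=2$, $n$ is fixed
and $\Delta\to0$, then $F_n\to1/2$ whereas $\tau(n)=0$. We do not claim that
the exponent $1/6$ is optimal.
\end{remark}

\begin{remark}
For one output copy, the question of \cite{SSW} has a positive answer:
$1-\widehat F_n^\pur\leq Cn_c/n$ for all $n\geq C$. We may assume $n\geq n_c$.
If $p_2\geq p_1/2$, then $\eta\leq2n_c/n$ and Theorem \ref{main} applies. If
$p_2<p_1/2$, then $(1-p_1)/\Delta^2\leq4n_c$ and the bound of \cite{SSW}
applies.
\end{remark}

\begin{remark}
Let $H(z)=z+\frac zn\sum_{j\geq2}(z-p_j)^{-1}$. Above the threshold,
$$\tau^\pur(n)=H'(p_1),\qquad \tau^\est(n)=p_1H'(p_1)/H(p_1),$$
and $nH(p_1)$ is the typical value of $\ell_1$ (see Section \ref{secest}).
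These are the expressions which give the squared overlap of an outlier
eigenvector in terms of the location of the outlier, for additively deformed
Wigner matrices and for sample covariance matrices respectively \cite{Cap}.
\end{remark}

\noindent{\bf Example.} Let $\rho=(1-s)I/d+s\,vv^*$ be a depolarized pure
state. Then $n_c=(1-s)(1-1/d)/s^2$ and $m=(d-1)/s$. Take $s=\beta/d$ and
$d^2/n\to\gamma$, with $\beta,\gamma>0$ fixed. Then $\eta$ is of order $1/d$,
and
$$F_n^\pur\to\Big(1-\frac\gamma{\beta^2}\Big)_+,\qquad
F_n^\est\to\frac{(1-\gamma/\beta^2)_+}{1+\gamma/\beta}.$$
The second limit is the overlap found by D. Paul \cite{Paul} for a population
spike $1+\beta$ and an aspect ratio $\gamma$. For this task, $n$ quantum copies
are therefore worth $n/d$ classical Gaussian samples with covariance $\rho$.

More generally, assume that the empirical measure of $dp_2,\dots,dp_d$
converges to $\nu$ and that $dp_1\to x_1>\limsup dp_2$. Then, for
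$d^2/n\to\gamma$, either task can be performed with nonvanishing fidelity if
and only if $\gamma\int x(x_1-x)^{-2}d\nu(x)<1$.

\medskip

We will first treat a Poisson number of copies, with a mean slightly above the
threshold or larger.

\begin{proposition}\label{poisson}
There is an absolute $\eps_0>0$ with the following property. Let
$0<\eps\leq\eps_0$ and $t>0$ satisfy
\begin{equation}\label{hyp}
\frac{p_1}{t\Delta^2}\leq\eps^6,\qquad n_c\leq(1-\eps)t.
\end{equation}
Then
\begin{itemize}
\item[(i)] $\displaystyle
R(t):=\sum_{n\geq0}e^{-t}\frac{t^n}{n!}(1-F_n)
=(1+O(\eps))(1-\tau(t))+O(\eps^{12})$;
\item[(ii)] for every integer $n\geq(1+\eps)t$,
$\ 1-\widehat F_n\leq(1+C\eps)(1-F_n)+C\eps^{12}$.
\end{itemize}
\end{proposition}

Since $\Delta\leq p_1\leq1$, the first condition in (\ref{hyp}) implies
\begin{equation}\label{large}
t\geq tp_1\geq t\Delta\geq\eps^{-6}.
\end{equation}

\section{Reduction of the main results to Proposition \ref{poisson}}

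\noindent{\bf Proof of Theorem \ref{main}.} Set $\eps=(2\eta)^{1/6}$. Because
of the term $C\eta^2$, we may assume that $\eps$ is smaller than any given
absolute constant.

Let $n'\geq n$ be an integer such that $n_c\leq(1-2\eps)n'$. Both numbers
$t_\pm=(1\pm\eps)n'$ satisfy (\ref{hyp}). By the monotonicity of $F_n$,
(\ref{large}) and Lemma \ref{poislem}(ii),
$$R(t_+)-C\eps^{12}\leq1-F_{n'}\leq R(t_-)+C\eps^{12}.$$
By (\ref{oneminus}), $1-\tau(t_\pm)=(1+O(\eps))(1-\tau(n'))$. Proposition
\ref{poisson}(i) then gives
\begin{equation}\label{super}
1-F_{n'}=(1+O(\eps))(1-\tau(n'))+O(\eps^{12}).
\end{equation}
The same estimate holds for $\widehat F_{n'}$, by Proposition \ref{poisson}(ii)
with $t=t_-$ and because $\widehat F_{n'}\leq F_{n'}$.

If $n_c\leq(1-2\eps)n$, we take $n'=n$ and the proof is finished. Otherwise
$\tau(n)\leq2\eps$, and we take $n'=\lceil n_c/(1-2\eps)\rceil\geq n$. Then
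$\tau(n')\leq1-n_c/n'\leq2\eps+1/n'\leq3\eps$, and (\ref{super}) yields
$0\leq\widehat F_n\leq F_n\leq F_{n'}\leq C\eps$. Since $1-\tau(n)\geq1/2$, this
is the required bound. $\Box$

\medskip

\noindent{\bf Proof of Corollary \ref{complexity}.} We have
$n_f+\kappa=(n_c+\kappa)/(1-f)$ and $n_f\geq f(n_f+\kappa)$. If $n\geq n_f/3$,
then $\eta\leq3(1-f)/(fd_{\rm eff})$. Hence $\eta\to0$, $n_f\to\infty$ and
$\eta^2=o(1-f)$. Fix $0<b<1/2$. By (\ref{oneminus}),
$$1-\tau\big(\lceil(1+b)n_f\rceil\big)\leq\frac{1-f}{1+bf},\qquad
1-\tau\big(\lfloor(1-b)n_f\rfloor\big)\geq\frac{1-f}{1-bf}.$$
By Theorem \ref{main}, $F_n$ is eventually larger than $f$ at the first of
these integers and smaller than $f$ at the second. We conclude by monotonicity.
$\Box$

\section{Proof of Proposition \ref{poisson}}

\subsection{Restriction to the first row}

Fix a partition $\lambda$. For the indices $i$ with $D_i>0$, set
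$$h_{ij}=\Tr(\sigma_\lambda\Pi^i_{jj})/D_i,\qquad h_i=h_{i1}.$$
By (\ref{casimir}), $(h_{ij})_{1\leq j\leq d}$ is a probability vector. Set
$h_i=0$ if $D_i=0$, and define
$$h_*=\max_{i\geq2}h_i,\qquad g^\pur=h_1,\qquad g^\est=D_1h_1.$$

\begin{lemma}\label{sandwich}
For each task,
$$(1-h_*)(1-g)\leq1-F(\lambda)\leq1-\widehat F(\lambda)\leq1-g.$$
\end{lemma}

\noindent{\bf Proof.} By Schur's lemma,
$$\int\pi_\lambda(U)\sigma_\lambda\pi_\lambda(U)^*\otimes\bar v_U\bar v_U^*\,dU
=\frac1{\dim V_\lambda}\sum_ih_i\Pi^i.$$
By (\ref{choi}), the fidelity of the channel associated with $J$ is
$\sum_ih_iy_i$, where the numbers $y_i=\Tr(J\Pi^i)/\dim V_\lambda$ form a
probability vector. This fidelity is at least $h_1y_1$ and at most
$$h_1y_1+h_*(1-y_1)\leq h_1y_1+h_*(1-h_1y_1)=1-(1-h_*)(1-h_1y_1).$$
It is therefore enough to check that $h_1y_1\leq g$ for every protocol, with
equality for ours. This is trivial if $D_1=0$, so assume $D_1>0$. For
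purification, $y_1\leq1$, with equality for box removal.

For estimation, the fidelity of a measurement $\mathsf M$ is that of the
channel with $J=\int\mathsf M(dx)\otimes\bar x\bar x^*$. This operator
satisfies $J\leq I$, so $y_1\leq D_1$. For Keyl's measurement,
$y_1=\xi^*\Pi^1_{11}\xi$. If $j\geq2$, the vector $\xi\otimes e_j$ has weight
$\lambda-e_j$, which is strictly higher than $\lambda-e_1$. It is thus
orthogonal to $V_{\lambda-e_1}$, that is, $\xi^*\Pi^1_{jj}\xi=0$. By
(\ref{casimir}), $y_1=D_1$. $\Box$

\subsection{Estimate of the other rows}

For $z>p_2$, let $\Gamma_z$ be a sum of independent geometric variables with
ratios $p_j/z$, $j\geq2$, so that
\begin{equation}\label{gf}
\E\,u^{\Gamma_z}=\prod_{j\geq2}\frac{z-p_j}{z-up_j},\qquad0<u<z/p_2.
\end{equation}
For $z=p_1$ we have
\begin{equation}\label{moments}
a:=\E\,\Gamma_{p_1}=\sum_{j\geq2}\frac{p_j}{\Delta_j}=p_1m-(d-1),\qquad
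{\rm Var}\,\Gamma_{p_1}=p_1n_c.
\end{equation}
For $\mu\prec\lambda$, set $K=|\mu|-\lambda_2-\dots-\lambda_d$. Thus $E_{11}$
equals $\lambda_1-K$ on $V_\mu$. In the random word, $K=M_t$ by
(\ref{schensted}).

\begin{lemma}\label{pieri}
Under $\P_z(\cdot\mid\lambda)$, the variable $K$ is stochastically dominated by
$\Gamma_z$. The total variation distance between their laws is at most
$\P(\Gamma_z>\lambda_1-\lambda_2)$.
\end{lemma}

\noindent{\bf Proof.} Let $\lambda^-=(\lambda_2,\dots,\lambda_d)$. The
condition $\mu\prec\lambda$ means that $\mu/\lambda^-$ is a horizontal strip
and that $\mu_1\leq\lambda_1$. By Pieri's rule in $d-1$ variables,
$$\sum_{\mu/\lambda^-\ {\rm horizontal\ strip}}u^Ks_\mu(p'/z)
=s_{\lambda^-}(p'/z)\prod_{j\geq2}\frac1{1-up_j/z}.$$
Let $Q$ be the probability measure proportional to $s_\mu(p'/z)$ on the index
set of this sum. Under $Q$, the variable $K$ has the law of $\Gamma_z$. By
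(\ref{joint}), $\P_z(\cdot\mid\lambda)$ is $Q$ conditioned on
$\{\mu_1\leq\lambda_1\}$. Since $\mu_1\leq\lambda_2+K$, the second assertion
follows.

For the first one, fix $r\geq\lambda_1$ and expand $s_\mu$ as a sum over
Gelfand--Tsetlin patterns with top row $\mu$. Consider the patterns such that
$\mu/\lambda^-$ is a horizontal strip and $\mu_1\leq r$. Each of the
constraints compares two entries, or an entry and a constant. These patterns
therefore form a finite distributive lattice for the entrywise order. The
weight of a pattern is the exponential of a linear form in its entries, so
Lemma \ref{fkg} applies. As $K$ is increasing and the event
$\{\mu_1\leq\lambda_1\}$ is decreasing,
$$Q(K\geq k\mid\mu_1\leq\lambda_1)\leq Q(K\geq k\mid\mu_1\leq r)$$
for every $k$. We let $r\to\infty$. $\Box$

\begin{lemma}\label{rows}
For every partition $\lambda$,
$$h_*\leq\frac{p_1/\Delta+\sqrt{p_1n_c}}{\lambda_1-\lambda_2+1}.$$
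\end{lemma}

\noindent{\bf Proof.} Fix $i\geq2$ with $D_i>0$, and write $\Pi=\Pi^i$,
$\sigma=\sigma_\lambda$. Let $j\geq2$. The projection $\Pi$ commutes with
$E_{j1}\otimes I-I\otimes e_1e_j^*$, and the $(1,j)$ block of this relation
reads
$$\Pi_{1j}E_{j1}-E_{j1}\Pi_{1j}=\Pi_{11}-\Pi_{jj}.$$
Moreover $p_1\sigma E_{j1}=p_jE_{j1}\sigma$, whence
$p_1\Tr(\sigma E_{j1}\Pi_{1j})=p_j\Tr(\sigma\Pi_{1j}E_{j1})$. Together, these
two identities give
$$\Tr(\sigma\Pi_{1j}E_{j1})=\frac{p_1}{\Delta_j}D_i(h_i-h_{ij}).$$
The $(1,1)$ block of the second relation in (\ref{casimir}) is
$\sum_{j=1}^d\Pi_{1j}E_{j1}=\ell_i\Pi_{11}$. We multiply it by $\sigma/D_i$ and
take the trace:
$$\ell_ih_i=\frac1{D_i}\Tr(\sigma\Pi_{11}E_{11})+p_1m\,h_i
-\sum_{j\geq2}\frac{p_1}{\Delta_j}h_{ij}.$$
Let $\chi(\mu)$ be the scalar by which $\Pi_{11}/D_i$ acts on $V_\mu$. Then
$0\leq\chi\leq1$ by (\ref{casimir}), and $\E[\chi\mid\lambda]=h_i$.
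Substituting $E_{11}=\lambda_1-K$ and $p_1m=a+d-1$, we obtain
$$(\ell_1-\ell_i)h_i=\sum_{j\geq2}\frac{p_1}{\Delta_j}h_{ij}
+\E[(K-a)\chi\mid\lambda]\leq\frac{p_1}\Delta+\E[(K-a)_+\mid\lambda].$$
By Lemma \ref{pieri} and (\ref{moments}), the last expectation is at most
$\sqrt{p_1n_c}$. Finally, $\ell_1-\ell_i\geq\lambda_1-\lambda_2+1$. $\Box$

\subsection{Separation of the first row}

The first assertion of the next lemma is the classical product form for queues
in series (see \cite{OC} for the link with random words, and \cite{ITW,OW2} for
the mean). Computing a mean exit time by varying a boundary rate is a standard
device in last passage percolation \cite{CG}. We include the short proofs.

\begin{lemma}\label{stationary}
Under $\P_z$, the maximum $M$ has the law of $\Gamma_z$. Moreover $\E\,T=n_c$.
\end{lemma}

\noindent{\bf Proof.} We have
$\lambda_1(t)-\lambda_2(t)\geq N(t)-L(t)\to\infty$. By Lemma \ref{pieri}, $M_t$
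converges in law to $\Gamma_z$, which is the first assertion.

By Remark \ref{insert} and Lemma \ref{poislem}(i),
$\frac{d}{dz}\E_z\lambda_1(t)=t-\E_zT_t$, that is,
$\frac d{dz}\E_zM_t=-\E_zT_t$. We integrate and let $t\to\infty$. By monotone
convergence, for $p_2<z_1<z_2$,
$$\int_{z_1}^{z_2}\E_zT\,dz=\E\,\Gamma_{z_1}-\E\,\Gamma_{z_2}
=\int_{z_1}^{z_2}\sum_{j\geq2}\frac{p_j}{(z-p_j)^2}\,dz.$$
Adding letters $1$ subtracts a nondecreasing function from $Y$, which cannot
move its first maximizer to the right. So $z\mapsto\E_zT$ is monotone. It
agrees almost everywhere with a continuous function, hence everywhere. We take
$z=p_1$. $\Box$

\medskip

The next proof adapts to our setting the change of measure used by E. Emrah,
C. Janjigian and T. Sepp\"al\"ainen \cite{EJS} to bound exit points, which
rests on an identity of E. Rains \cite{Rains}.

\begin{lemma}\label{tail}
For $0<\delta<\Delta/2$, $s>0$ and $k\geq0$,
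$$\P\Big(\sup_{r\geq s}Y(r)\geq M-k\Big)\leq
\exp\bigg(\frac{k\delta}{p_1}
-\frac{\delta^2}{2p_1}\Big(s-\frac{n_c}{1-2\delta/\Delta}\Big)\bigg).$$
\end{lemma}

\noindent{\bf Proof.} Set $z=p_1-\delta$ and $u=p_1/z$. Since
$z>(p_1+p_2)/2$, we have $1<u<z/p_2$ and $\log u\leq2\delta/p_1$.

The event under study is $B=\{\sup_{r\geq s}Y(r)\geq M_s-k\}$. It is preserved
when letters $1$ are removed after time $s$. Hence $\P(B)\leq\P'(B)$, where,
under $\P'$, the letter $1$ has rate $p_1$ on $[0,s]$ and rate $z$ afterwards.
Let $Z=N(s)+\sup_{r\geq s}Y(r)$. On $B$ we have $k+Z-N(s)-M\geq0$, so the
Cauchy--Schwarz inequality gives
$$\P'(B)^2\leq u^k\;\E'\big[u^Z\big]\;\E'\big[u^{-N(s)-M}\big].$$
The density of $\P_z$ with respect to $\P'$ is $e^{\delta s}u^{-N(s)}$.
Therefore
$$\E'\big[u^{-N(s)-M}\big]=e^{-\delta s}\,\E_z\big[u^{-M}\big].$$
The variable $Z$ does not depend on the letters $1$ in $[0,s]$. It thus has the
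same law under $\P'$ and $\P_z$, and it is independent of $N(s)$. Since
$Z-N(s)\leq M$,
$$\E'\big[u^Z\big]\leq\frac{\E_z[u^M]}{\E_z[u^{-N(s)}]}
=e^{z\delta s/p_1}\,\E_z\big[u^M\big].$$
Altogether, $\P'(B)^2\leq u^ke^{-\delta^2s/p_1}\E_z[u^M]\,\E_z[u^{-M}]$.

Now
$(z-up_j)(z-p_j/u)=(z-p_j)^2-p_j\delta^2/p_1\geq\Delta_j(\Delta_j-2\delta)$. By
Lemma \ref{stationary} and (\ref{gf}),
$$\E_z\big[u^M\big]\E_z\big[u^{-M}\big]
\leq\prod_{j\geq2}\Big(1+\frac{p_j\delta^2/p_1}{\Delta_j(\Delta_j-2\delta)}\Big)
\leq\exp\Big(\frac{\delta^2}{p_1}\cdot\frac{n_c}{1-2\delta/\Delta}\Big).$$
Taking square roots ends the proof. $\Box$

\medskip

{\bf From now on, $\eps$ and $t$ satisfy (\ref{hyp}).} We set
$$\delta=\frac{\eps\Delta}4,\qquad
k=\frac{\eps\delta t}8=\frac{\eps^2t\Delta}{32},\qquad
A=\Big\{\sup_{r\geq t}Y(r)\geq M-k\Big\}.$$
By (\ref{hyp}) and (\ref{large}),
$$\frac{n_c}{1-2\delta/\Delta}\leq\Big(1-\frac\eps2\Big)t,\qquad
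\frac{\delta^2t}{p_1}\geq\frac{\eps^{-4}}{16},\qquad
k\geq\frac{\eps^{-4}}{32}.$$
Lemma \ref{tail} thus gives
\begin{equation}\label{PA}
\P(A)\leq\exp\Big(-\frac{\eps\delta^2t}{8p_1}\Big)\leq e^{-\eps^{-3}/128}.
\end{equation}
Outside $A$, for every $s\geq t$, we have $M_s=M$ and, by (\ref{schensted}),
\begin{equation}\label{gap}
\lambda_1(s)-\lambda_2(s)\geq\lambda_1(s)-\mu_1(s)=M-Y(s)>k.
\end{equation}
Next, Lemma \ref{tail} with $k$ replaced by $0$ shows that, for $s\geq t$,
$$\P(T>s)\leq e^{-\eps^{-3}/64}\,e^{-\delta^2(s-t)/(2p_1)}.$$
Consequently
$$0\leq\E(T-T_t)\leq t\,\P(T>t)+\int_t^\infty\P(T>s)\,ds
\leq Cte^{-\eps^{-3}/64},$$
and Lemma \ref{stationary} yields
\begin{equation}\label{ET}
\E\,T_t/t=n_c/t+O(\eps^{12}).
\end{equation}

\subsection{Conclusion}

The following estimate is proved, for each task separately, in Section
\ref{specific}.

\begin{proposition}\label{firstrow}
Under (\ref{hyp}), with $\lambda=\lambda(t)$,
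$$\E(1-g)=(1+O(\eps))(1-\tau(t))+O(\eps^{12}).$$
\end{proposition}

By (\ref{hyp}), $p_1/\Delta\leq\eps^6t\Delta$ and
$\sqrt{p_1n_c}\leq\sqrt{p_1t}\leq\eps^3t\Delta$. Lemma \ref{rows} then shows
that $h_*\leq64\eps$ whenever $\lambda_1-\lambda_2>k$. By Lemma
\ref{sandwich}, for every $\lambda$,
\begin{equation}\label{final}
(1-64\eps)(1-g)-{\bf 1}_{\{\lambda_1-\lambda_2\leq k\}}
\leq1-F(\lambda)\leq1-\widehat F(\lambda)\leq1-g.
\end{equation}
We take the expectation for $\lambda=\lambda(t)$. Since
$R(t)=\E(1-F(\lambda(t)))$, assertion (i) of Proposition \ref{poisson} follows
from (\ref{PA}), (\ref{gap}) and Proposition \ref{firstrow}.

Let now $n\geq(1+\eps)t$. By Lemma \ref{poislem}(ii) and (\ref{large}), the
$n$th letter arrives after time $t$ with probability $1-O(\eps^{12})$. By
(\ref{PA}) and (\ref{gap}), the shape of the first $n$ letters then satisfies
$\lambda_1-\lambda_2>k$ with probability $1-O(\eps^{12})$. Averaging
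(\ref{final}) over this shape gives
$(1-64\eps)(1-\widehat F_n)\leq1-F_n+C\eps^{12}$, which implies assertion (ii).
$\Box$

\section{Technical results specific to each task}\label{specific}

It remains to prove Proposition \ref{firstrow}. In this section,
$\lambda=\lambda(t)$, $\mu=\mu(t)$, $N=N(t)$ and $\theta=tp_1$. We first relate
the coefficient $q$ of Proposition \ref{CG} to the exit time. Set
$$w(\lambda,\mu)=\prod_{j=1}^{d-1}
\frac{\lambda_1-\mu_j+j}{\lambda_1-\lambda_{j+1}+j}\in(0,1].$$

\begin{lemma}\label{exact}
We have
$$\E(1-w)=\frac{\E\,T_t}t,\qquad
\E(1-q)=\E\Big[\frac{M_t+d-1+p_1T_t}{\ell_1}\Big].$$
\end{lemma}

\noindent{\bf Proof.} Let $x_j=\mu_j+d-j$ for $1\leq j\leq d-1$. For
$1\leq i\leq d$, define
$$q_i(\lambda,\mu)=\frac{\prod_j(\ell_i-x_j)}{\prod_{j\neq i}(\ell_i-\ell_j)},
\qquad
w_i(\lambda,\mu)=\frac{\prod_j(\ell_i+1-x_j)}{\prod_{j\neq i}(\ell_i-\ell_j)}.$$
Then $q_1=q$ and $w_1=w$. These numbers are the residues at $\zeta=\ell_i$ of
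$\prod_j(\zeta-x_j)/\prod_j(\zeta-\ell_j)$ and of
$\prod_j(\zeta+1-x_j)/\prod_j(\zeta-\ell_j)$. Expanding these two functions at
infinity gives
\begin{equation}\label{residues}
\sum_iw_i=1,\qquad\sum_i\ell_iq_i=\sum_i\ell_i-\sum_jx_j=N.
\end{equation}

Call $\lambda$ admissible if it is a partition and $\mu\prec\lambda$. If
$\lambda$ and $\lambda+e_i$ are both admissible, then (\ref{joint}) gives
$$\theta\,\P(\lambda,\mu)\,w_i(\lambda,\mu)
=(\ell_i+1)\,\P(\lambda+e_i,\mu)\,q_i(\lambda+e_i,\mu).$$
Let $\lambda$ be admissible. If $\lambda+e_i$ is not, then $\ell_i+1=x_{i-1}$,
so $w_i=0$. If $\lambda-e_i$ is not, then $\ell_i=x_i$ or $\ell_i=0$, so
$\ell_iq_i=0$. We can therefore sum without boundary terms. For every bounded
function $\varphi$,
\begin{equation}\label{shift}
\E[\ell_iq_i\,\varphi(\lambda)]=\theta\,\E[w_i\,\varphi(\lambda+e_i)].
\end{equation}
Let $\varphi$ depend only on $\lambda_1$, and sum over $i$. By
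(\ref{residues}),
\begin{equation}\label{stein}
\E[N\varphi(\lambda_1)]
=\theta\,\E\big[w\,\varphi(\lambda_1+1)+(1-w)\varphi(\lambda_1)\big].
\end{equation}
By Lemma \ref{poislem}(i) and Remark \ref{insert}, the same identity holds with
$w$ replaced by $1-T_t/t$. Comparing the two identities for
$\varphi={\bf 1}_{(r,\infty)}$, $r=0,1,\dots$, we obtain
\begin{equation}\label{wT}
\E[1-w\mid\lambda_1]=\E[T_t/t\mid\lambda_1].
\end{equation}
This proves the first formula.

Now take $\varphi=1/\ell_1$, which is bounded since $\ell_1\geq d-1\geq1$.
Identity (\ref{shift}) for $i=1$ reads $\E\,q=\theta\,\E[w/(\ell_1+1)]$. Then
(\ref{stein}) and (\ref{wT}) give $\E[N/\ell_1]=\E\,q+\E[p_1T_t/\ell_1]$. The
second formula follows, because $\ell_1=N+M_t+d-1$. $\Box$

\subsection{Purification}

By Proposition \ref{CG} and Weyl's dimension formula for $D_1$, we have
$g^\pur=\E[\widetilde w\mid\lambda]$, where
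$$\widetilde w=\prod_{j=1}^{d-1}
\frac{\lambda_1-\mu_j+j-1}{\lambda_1-\lambda_{j+1}+j-1}$$
if $\lambda_1>\lambda_2$, and $\widetilde w=0$ otherwise. With
$x=\lambda_1-\mu_j+j-1$ and $b=\mu_j-\lambda_{j+1}\geq0$, the $j$th factors of
$\widetilde w$ and $w$ are $x/(x+b)$ and $(x+1)/(x+1+b)$. In particular
$\widetilde w\leq w$.

Outside $A$, we have $x>k$ by (\ref{gap}). By concavity of the logarithm,
$$\log\Big(1+\frac bx\Big)\leq\Big(1+\frac1k\Big)\log\Big(1+\frac b{x+1}\Big).$$
Hence $\widetilde w\geq w^{1+1/k}$, and so $1-\widetilde w\leq(1+1/k)(1-w)$,
outside $A$. It follows that
$$\E(1-w)\leq\E(1-g^\pur)\leq(1+32\eps^4)\,\E(1-w)+\P(A).$$
By Lemma \ref{exact}, (\ref{PA}) and (\ref{ET}), this proves Proposition
\ref{firstrow} for purification. $\Box$

\subsection{Estimation}\label{secest}

Here $g^\est=\E[q\mid\lambda]$. Set
$$X=M_t+d-1+p_1T_t,\qquad S=\theta+a+d-1=p_1(t+m).$$
By Lemma \ref{exact}, $\E(1-g^\est)=\E[X/\ell_1]$. We show that $\ell_1$ can be
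replaced by $S$.

For $|y|\leq\Delta/(4p_1)$, we have $e^y\leq2$ and $p_1-p_je^y\geq\Delta_j/2$.
By Lemma \ref{stationary} and (\ref{gf}),
$$\frac{d^2}{dy^2}\log\E\,e^{yM}
=\sum_{j\geq2}\frac{p_1p_je^y}{(p_1-p_je^y)^2}\leq8p_1n_c\leq8\theta.$$
By (\ref{hyp}), $\theta^{-1/2}\leq\eps^3\Delta/p_1$. Therefore
$\E\,e^{\pm(M-a)/\sqrt\theta}\leq e^4$. Consider the event
$$G=A^c\cap\{|M-a|\leq\eps\theta/2\}\cap\{|N-\theta|\leq\eps\theta/2\}.$$
Since $\eps\sqrt\theta\geq\eps^{-2}$, Markov's inequality, Lemma
\ref{poislem}(ii) and (\ref{PA}) give $\P(G^c)\leq Ce^{-c\eps^{-2}}$. On $G$,
we have $\ell_1=N+M+d-1$, so that $|\ell_1-S|\leq\eps S$.

To control the complement of $G$, note that $\ell_1\geq N+1$ and
$p_1T_t\leq\theta$. Thus
$$\frac X{\ell_1}\leq1+\frac\theta{N+1},\qquad
\max\Big\{\frac XS,\frac MS\Big\}\leq1+\frac{|M-a|}S.$$
Both right hand sides are $O(1)$ in $L^2$, because
$\E[\theta^2/(N+1)^2]\leq2$ and ${\rm Var}\,M\leq\theta\leq S^2$. By the
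Cauchy--Schwarz inequality, the event $G^c$ contributes $O(\eps^{12})$ to the
expectation of each of $X/\ell_1$, $X/S$ and $M/S$. Hence
$$\E[X/\ell_1]=(1+O(\eps))\,\frac{\E X}S+O(\eps^{12}),\qquad
\frac{\E M_t}S=\frac aS+O(\eps^{12}).$$
Finally, by (\ref{moments}) and (\ref{ET}),
$$\frac{\E X}S=\frac{p_1m+p_1n_c}{p_1(t+m)}+O(\eps^{12})
=1-\tau^\est(t)+O(\eps^{12}).$$
This proves Proposition \ref{firstrow} for estimation. $\Box$

\section{Appendix}

The first lemma is standard. Part (i) follows by conditioning on the number of
points, and part (ii) is Chernoff's bound.

\begin{lemma}\label{poislem}
Let $\mathcal N$ be a homogeneous Poisson process on $[0,t]$, whose number of
points $N$ has mean $\theta$. Let $\mathcal N^+$ be obtained by adding an
independent uniform point.
\begin{itemize}
\item[(i)] For every functional $\Psi$ growing at most polynomially with the
number of points,
$$\E[N\Psi(\mathcal N)]=\theta\,\E\,\Psi(\mathcal N^+),\qquad
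\frac d{d\theta}\E\,\Psi(\mathcal N)
=\E\big[\Psi(\mathcal N^+)-\Psi(\mathcal N)\big].$$
\item[(ii)] For $0<x\leq1$,
$\ \P(|N-\theta|\geq x\theta)\leq2e^{-x^2\theta/3}$.
\end{itemize}
\end{lemma}

\begin{lemma}[FKG inequality \cite{FKG}]\label{fkg}
Let $Q$ be a probability measure on a finite distributive lattice such that
$Q(x\vee y)Q(x\wedge y)\geq Q(x)Q(y)$ for all $x$ and $y$. Then the covariance
under $Q$ of an increasing function and a decreasing function is nonpositive.
\end{lemma}

\end{document}
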